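\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{pro}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\title[Isolated Calabi--Yau manifolds]{Isolated Calabi--Yau manifolds from moduli spaces of sheaves on bielliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All varieties are complex, and $n\geq 3$. Oguiso and Schr\"oer obtained a Calabi--Yau manifold $X$ of dimension $2n-1$ from the Hilbert scheme of $n$ points of a bielliptic surface $S$. When $K_S$ has order six, we determine the deformations of $X$ and its normal non-uniruled degenerations (Theorem 1.1), and we prove that $X$ takes part in no extremal transition (Theorem 1.2). So the analogue of Gross's connectedness conjecture fails in every odd dimension at least five. Using sheaves of higher rank, we show that the number of connected components of the Calabi--Yau web tends to infinity along the odd dimensions (Theorem 1.3).
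\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex, and $n\geq 3$. Put $\zeta=e^{\pi i/3}$ and $B=\C/\Z[\zeta]$. An elliptic curve $A$ with a point $\epsilon$ of order six defines a bielliptic surface
\[ S=(A\times B)/\langle g\rangle,\qquad g(a,b)=(a+\epsilon,\zeta b). \]
Let $X=X_n(A,\epsilon)$ be the fibre over $0$ of the sum map $S^{[n]}\to A/\langle\epsilon\rangle$. It is one of the Calabi--Yau manifolds of dimension $2n-1$ found by Oguiso and Schr\"oer \cite[Theorem 3.5]{OS}. We use $X$ and its birational models to show that Calabi--Yau manifolds of a given dimension need not be connected by extremal transitions.

We begin with deformations. For the Calabi--Yau cover of the Hilbert scheme of an Enriques surface, Hayashi \cite[Theorem 1.1]{Ha} proved that all small deformations come from the Hilbert scheme, and hence from the surface. First order deformations of Hilbert schemes of bielliptic surfaces are studied by Belmans, Fu and Krug \cite{BFK}. For $X$ we can also control the limits.

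\begin{thm}\label{thm:1}
For fixed $n\geq3$, the manifolds $X_n(A,\epsilon)$ make up one whole deformation class. Suppose that a flat projective family over a disc has its non-central fibres in this class, and that its central fibre is normal and not uniruled. Then the central fibre also lies in the class. In particular it is smooth.
\end{thm}

Next we turn to the connectedness problem. An \emph{extremal transition} from a Calabi--Yau manifold $X'$ to a Calabi--Yau manifold $X''$ consists of a birational morphism $X'\to Y$ onto a singular normal projective variety, together with a projective smoothing of $Y$ to $X''$ (see \cite{RZ}). The \emph{web} $\mathcal W_N$ is the graph whose vertices are the deformation classes of simply connected Calabi--Yau manifolds of dimension $N$. Two vertices are joined if some members of them are related by an extremal transition.

Following a speculation of Reid \cite{Re}, Gross \cite{Gr} conjectured that the web of threefolds is connected; see also \cite{Ro}. The same question arises in every dimension. Complete intersections in products of projective spaces are connected to one another in dimension three \cite{GH,Wa} and in dimension four \cite{BLS}, and recent evidence for threefolds is given in \cite{AGNT}. We answer the question in all odd dimensions beyond three.

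\begin{thm}\label{thm:2}
For $n\geq3$, no extremal transition starts or ends at a deformation of $X_n(A,\epsilon)$. Hence $\mathcal W_N$ is disconnected for every odd $N\geq5$.
\end{thm}

Note that $X$ does have birational contractions, both small and divisorial. The point is that none of them can be smoothed.

Finally we show that the failure is not confined to a bounded number of exceptions.

\begin{thm}\label{thm:3}
The number of isolated vertices of $\mathcal W_{2n-1}$, and therefore the number of its connected components, tends to infinity with $n$.
\end{thm}

The examples are Albanese fibres of moduli spaces of stable sheaves on $S$. We compute their nef cones with the positivity theorem of Bayer and Macr\`i \cite{BM1} and the results of Nuer \cite{Nu}.

\begin{rem}
{\rm We do not treat dimension three or even dimensions. Flops are not edges of $\mathcal W_N$, and the manifolds of Theorem \ref{thm:3} are birational to those of Theorem \ref{thm:2}. We make no claim about the coarser graph in which birational manifolds are identified.}
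\end{rem}

\section{Preliminaries}

By a Calabi--Yau manifold we mean a simply connected projective manifold $X$ with $K_X\sim0$ and $h^{p,0}(X)=0$ for $0<p<\dim X$. A \emph{contraction} of $X$ is a birational morphism $f:X\to Y$ onto a normal projective variety. It is crepant, so $Y$ is smooth if and only if $f$ is an isomorphism. For a normal variety $Y$ we put $T^1(Y)=\Ext^1(\Omega_Y,\cO_Y)$. If $Y$ is projective, this is the tangent space of its Kuranishi space.

The surface $S$ has two elliptic fibrations. The first, $\alpha:S\to\bar A:=A/\langle\epsilon\rangle$, is smooth, and we write $B$ also for the class of its fibres. The second, $S\to B/\langle\zeta\rangle=\PP^1$, has three multiple fibres, of multiplicities $2,3,6$. The last of them is $6F$, where $F$ is the image of $A\times\{0\}$. The curve $F$ is a section of $\alpha$. By \cite{Se},
\[ H^2(S,\Z)=\Z F\oplus\Z B,\qquad F^2=B^2=0,\qquad F\cdot B=1, \]
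and $K_S$ has order six. An effective class $xF+yB$ has $x,y\geq0$. A line bundle of this class is ample if and only if $x,y>0$, and then $h^0=xy$ and $h^1=0$.

The sum map $S^{[n]}\to\bar A$ is equivariant for translations by $A$. So it is a fibre bundle and $X$ is smooth. Let $\bar X$ be the fibre over $0$ of $S^{(n)}\to\bar A$. The Hilbert--Chow morphism gives a crepant resolution $\pi:X\to\bar X$. As is done for Enriques surfaces in \cite[Section 2]{Ha}, we write $\bar X$ as a quotient of a product:
\[ \bar X=P/G,\qquad P=\Big\{(a_i,b_i)_i\in(A\times B)^n:\sum a_i=0\Big\}\cong A^{n-1}\times B^n. \]
Here $G$ is generated by the symmetric group $\mathfrak S_n$ and by the elements $(g^{k_1},\dots,g^{k_n})$ with $\sum k_i\equiv0\pmod 6$. It acts freely outside the $G$-translates of
\[ \Delta=\{(a_1,b_1)=(a_2,b_2)\}\subset P. \]
Since $n\geq3$, the locus $\Delta$ is connected, so it is an abelian subvariety of codimension two.

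As a representation of $G$, the tangent space of $P$ is $V=V_A\oplus V_B$. Here $V_A$ is the standard $(n-1)$-dimensional representation of $\mathfrak S_n$, and $V_B=\C^n$ is monomial. Both are irreducible, and $V_A$ is self-dual. The element
\[ h=(g,g,g^{-2},1,\dots,1)\in G \]
has eigenvalues $\zeta,\zeta,\zeta^{-2},1,\dots,1$ on $V_B$, so $V_B$ is not self-dual.

\begin{pro}\label{pro:cy}
$X$ is a Calabi--Yau manifold of Picard number three.
\end{pro}
\begin{proof}
We have $\pi_1(S^{[n]})=H_1(S,\Z)$ by \cite[Section 1]{OS}. This group is torsion free and maps isomorphically to $\pi_1(\bar A)$, so $X$ is simply connected.

The elements $(g^{k_1},\dots,g^{k_n})$ of $G$ have nonzero common invariants in $\bigwedge^qV_B$ only for $q=0$ and $q=n$. On these, $\mathfrak S_n$ acts trivially and by the sign respectively. The irreducible representation $\bigwedge^pV_A$ is trivial only for $p=0$ and is the sign only for $p=n-1$. Hence the invariant holomorphic forms on $P$ are spanned by $1$ and the volume form, and $X$ is Calabi--Yau.

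Finally $H^{1,1}(P)^G\cong\End_G(V)$ has dimension two, and $\pi$ has one exceptional divisor.
\end{proof}

\begin{lem}\label{lem:count}
For fixed $n$, a birational class contains $X_n(A,\epsilon)$ for at most countably many pairs $(A,\epsilon)$.
\end{lem}
\begin{proof}
Up to a scalar, the $\Q$-span of the periods of the volume form is a birational invariant. It is the same for $X$ and for $P$, since the rational homology of each surjects onto that of $\bar X$. If $A=\C/(\Z+\Z\tau)$, then $\tau$ is a ratio of two periods of $P$. This leaves countably many values of $\tau$.
\end{proof}

The next lemma is a depth argument of the kind introduced by Schlessinger \cite{Sc}.

\begin{lem}\label{lem:depth}
{\rm(1)} Let $Y$ be normal and let $Y^\circ\subset Y$ be open with complement of codimension at least two. Then $T^1(Y)\to T^1(Y^\circ)$ is injective.

{\rm(2)} Let $f:X'\to Y$ be a contraction of a Calabi--Yau manifold. Suppose that its exceptional locus lies in a closed set $W$ of codimension at least two with $H^2_W(X',T_{X'})=0$. Then $\dim T^1(Y)\leq h^1(T_{X'})$. The vanishing holds whenever $W$ has codimension at least three.
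\end{lem}
\begin{proof}
If an extension $0\to\cO_Y\to\mathcal E\to\Omega_Y\to0$ has a retraction $\mathcal E\to\cO_Y$ over $Y^\circ$, the retraction extends to $Y$ by normality. This proves (1). For (2) take $Y^\circ=Y\setminus f(W)\cong X'\setminus W$. Then $T^1(Y^\circ)=H^1(X'\setminus W,T_{X'})$, which is a quotient of $H^1(X',T_{X'})$ by the local cohomology sequence. The last assertion holds because $T_{X'}$ is locally free and $X'$ is smooth.
\end{proof}

Let $C=Y_1(6)$ be the fine moduli space of the pairs $(A,\epsilon)$. It is a smooth connected curve, finite over the $j$-line.

\begin{dfn}
{\rm Let $T\to C$ be smooth, proper and surjective, with $T$ connected. A smooth projective morphism $\cX\to T$ is an \emph{admissible family} if the following hold. We call its fibres the \emph{members}.

(a) A member lying over $(A,\epsilon)$ is a Calabi--Yau manifold birational to $X_n(A,\epsilon)$.

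(b) Every member $X'$ has $h^1(T_{X'})\leq1$.

(c) There are three classes in $\Pic(\cX)_\Q$ which restrict to a basis of $N^1$ of every member, and in this basis all members have the same nef cone.}
\end{dfn}

\begin{pro}\label{pro:def}
Let $f:X'\to Y$ be a contraction of a member of an admissible family, with $\dim T^1(Y)\leq1$. Then every small deformation of $Y$ is the target of a contraction of a member, and this contraction is an isomorphism if and only if $f$ is.
\end{pro}
\begin{proof}
Let $X'=\cX_0$. Choose a smooth curve $T'\subset T$ through $0$ which dominates $C$. By (c) there is a line bundle $L$ on $\cX$ whose restriction to $X'$ is the pullback of an ample line bundle on $Y$. It is nef and big on every member, and it is ample on one member if and only if it is ample on all.

By the relative base point free theorem, $L$ defines a morphism $\cX_{T'}\to\cY$ over $T'$, with $\cY$ integral and so flat over $T'$. By Kawamata--Viehweg vanishing and base change,
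\[ \cY_t=\operatorname{Proj}\bigoplus_{m\geq0}H^0(\cX_t,L^m). \]
Thus each $\cX_t\to\cY_t$ is a contraction, and $\cY_0=Y$.

The Kuranishi space of $Y$ embeds in $(\C,0)$. The classifying map from $(T',0)$ to it is not constant, by Lemma \ref{lem:count}. So the Kuranishi space is $(\C,0)$ and the classifying map is open. Hence every small deformation of $Y$ is some $\cY_t$.
\end{proof}

\begin{pro}\label{pro:lim}
Let $\cY\subset\PP^r\times\mathbb D$ be a flat family over a disc $\mathbb D$. Suppose that $\cY_t$ is a member of a given admissible family for uncountably many $t$. If $\cY_0$ is a normal variety which is not uniruled, then $\cY_0$ is a member.
\end{pro}
\begin{proof}
Let $Z$ be the Zariski closure of the image of $\mathbb D$ in the Hilbert scheme of $\PP^r$. It is irreducible, and a proper closed subset of $Z$ has countable preimage in $\mathbb D$. The scheme over $Z\times T$ of isomorphisms between fibres of the two families is a countable union of schemes of finite type. One of them must therefore dominate $Z$.

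Put $R=\C[[t]]$ and $\mathbb K=\C((t))$. The map $\operatorname{Spec}R\to Z$ is dominant. So after replacing $t$ by a root we obtain a point $\xi\in T(\mathbb K)$ and an isomorphism $\cY_{\mathbb K}\cong\cX_\xi$. Let $(A_\xi,\epsilon_\xi)$ be the image of $\xi$ in $C$. The admissible family is defined over a countable field, over which $\overline{\mathbb K}$ and $\C$ are isomorphic. Hence (a) and (c) hold over $\overline{\mathbb K}$. After a further root extraction, $\cY_{\mathbb K}$ is birational to $(A_\xi^{n-1}\times B^n)/G$.

We use Abhyankar's theorem \cite[VI.1.2]{Ko}: a divisor which is exceptional over a regular excellent scheme is ruled.

Suppose that $\xi$ does not extend to $T(R)$. Then $j(A_\xi)$ has a pole. After another root extraction, $A_\xi$ has a semistable model whose special fibre is a cycle of rational curves. Take a toroidal resolution of its $(n-1)$-st fibre power and multiply by $B^n$. This gives a regular proper model of $A_\xi^{n-1}\times B^n$ in which all components of the special fibre are ruled. Extend the valuation defined by $\cY_0$ to the function field of this model. We get either one of those components or an exceptional divisor, so in both cases a ruled variety. It dominates $\cY_0$ with finite degree. Thus $\cY_0$ is uniruled, a contradiction.

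So $\xi$ extends and gives a smooth family $\cX_R$. We finish by the argument of Matsusaka and Mumford \cite{MM}. As $\cY_0$ is not ruled, it is not exceptional over $\cX_R$. So the birational map $\cY_R\dashrightarrow\cX_R$ of normal schemes is an isomorphism in codimension one. The transform of $\cO_{\cY_R}(1)$ is a line bundle on $\cX_R$. It is ample on the generic fibre, and hence on the special fibre by (c). The two line bundles have the same section ring, so $\cY_R\cong\cX_R$.
\end{proof}

\begin{thm}\label{thm:crit}
The members of an admissible family make up one whole deformation class, and no extremal transition ends at a member. If moreover $\dim T^1(Y)\leq1$ for every contraction $X'\to Y$ of every member, then this class is an isolated vertex of $\mathcal W_{2n-1}$.
\end{thm}
\begin{proof}
The members are deformation equivalent because $T$ is connected. A smooth family of Calabi--Yau manifolds over a disc is locally projective, since $h^{2,0}=0$. In such a family, the set of fibres which are members is open by (b) and Proposition \ref{pro:def} with $f=\mathrm{id}$. It is closed by Proposition \ref{pro:lim}. This gives the first assertion.

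The singular variety $Y$ of an extremal transition is normal and not uniruled. By Proposition \ref{pro:lim} it cannot be smoothed to members. Under the additional hypothesis, Proposition \ref{pro:def} shows that a singular contraction of a member has only singular small deformations. So no transition starts at a member either.
\end{proof}

\section{Proof of Theorem 1.1}

Let $X=X_n(A,\epsilon)$. We show that these manifolds form an admissible family. We first bound the first order deformations of $X$ and $\bar X$ by lifting them to $P$, and then compute the nef cone of $X$.

\begin{pro}\label{pro:t1}
We have $h^1(T_X)\leq1$ and $\dim T^1(\bar X)\leq1$.
\end{pro}
\begin{proof}
Let $\bar X^\circ\subset\bar X$ be the set of cycles with at least $n-1$ distinct points. Let $X^\circ$, $P^\circ$ and $\Delta^\circ$ be its preimages in $X$, $P$ and $\Delta$. Their complements have codimension $2$, $4$ and $2$ respectively. Since $G$ acts freely in codimension one,
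\[ H^1(\bar X^\circ,T_{\bar X})=H^1(P^\circ,T_P)^G=H^1(P,T_P)^G\cong(V\otimes V)^G=(V_A\otimes V_A)^G=\C. \]

Let $\nu\cong\C^2$ be the normal space of $\Delta$ in $P$. Near a singular point of $\bar X^\circ$, linear coordinates on $P$ identify $\bar X$ with $\Delta\times(\nu/\pm1)$, and $\pi$ is given by the minimal resolution $\Sigma\to\nu/\pm1$. Hence $\pi_*T_X=T_{\bar X}$ on $\bar X^\circ$, and the sheaves
\[ R^1\pi_*T_X\qquad\text{and}\qquad\mathcal Ext^1(\Omega_{\bar X},\cO_{\bar X}) \]
are line bundles on the singular locus of $\bar X^\circ$. Their pullbacks to $\Delta^\circ$ are the constant bundles with fibres $H^1(\Sigma,T_\Sigma)$ and $T^1(\nu/\pm1)$. These fibres are characters of $GL(\nu)$ on which scalars act with weights $2$ and $4$. So they are $\det\nu$ and $(\det\nu)^2$.

A section of either line bundle pulls back to a section on $\Delta^\circ$ which is invariant under $h$. By Hartogs' theorem it extends to $\Delta$ and is constant. But $h$ acts on $\nu$ by $\operatorname{diag}(1,\zeta)$, and neither $\zeta$ nor $\zeta^2$ equals $1$. So both line bundles have no sections.

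The Leray and local-to-global spectral sequences now give $H^1(X^\circ,T_X)=\C$ and $T^1(\bar X^\circ)=\C$. We conclude by Lemma \ref{lem:depth}(1).
\end{proof}

For a divisor class $D$ on $S$, let $D_n$ be the induced class on $X$. Put $\delta=-c_1(\cO^{[n]})|_X$. Fix a line bundle $L$ of class $nF+nB$, and put
\[ \lambda=c_1(L^{[n]})|_X=nF_n+nB_n-\delta. \]
We call a curve in $S$ \emph{short} if it is $F$ or a fibre of $\alpha$. A nonzero effective divisor $\Theta$ with $L\cdot\Theta<2n$ has class $F$ or $B$, and is therefore a short curve. Let $W\subset X$ be the closed set of subschemes contained in a short curve.

\begin{lem}\label{lem:lambda}
The class $\lambda$ is nef, and every curve $\Gamma\subset X$ with $\lambda\cdot\Gamma=0$ lies in $W$.
\end{lem}
\begin{proof}
Suppose that $Z\in X$ does not impose independent conditions on $H^0(L)$. Let $Z'\subset Z$ be minimal with this property. We have $L^2=2n^2>4n$ and $K_S\equiv0$. So by Beltrametti and Sommese \cite[Theorem 2.1]{BS}, $Z'$ lies on an effective divisor $\Theta$ with $L\cdot\Theta<2n$, that is, on a short curve. The map $H^0(L)\to H^0(L|_\Theta)$ is onto, and $L|_\Theta$ has degree $n$ on an elliptic curve. Therefore $Z'$ has length $n$, and $Z\in W$.

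It follows that $H^0(L)\otimes\cO\to L^{[n]}$ is onto outside $W$. So sections of $\lambda$ define a morphism from $X\setminus W$ to a Grassmannian. Let $\Gamma\not\subset W$ be an irreducible curve. Then $\lambda\cdot\Gamma\geq0$.

Suppose that $\lambda\cdot\Gamma=0$. Then the subspace $U=H^0(L\otimes I_Z)$, of dimension $n^2-n$, is the same for all $Z\in\Gamma\setminus W$. The curve $\Gamma$ is not contracted by $\pi$, since $-\delta$ is $\pi$-ample. So the supports of these $Z$ sweep out an irreducible curve $\Theta$, and $U\subset H^0(L-\Theta)$.

If $L-\Theta$ were not ample, the moving part of $|L-\Theta|$ would be pulled back from a divisor of degree at most $n$ on $\bar A$ or $\PP^1$. This would give $h^0(L-\Theta)\leq n+1<n^2-n$. So $L-\Theta$ is ample. Writing $\Theta\equiv xF+yB$, we get $(n-x)(n-y)\geq n^2-n$. Hence $\Theta$ is short and $U=H^0(L-\Theta)$.

Now $(L-\Theta)^2\geq12$, and $L-\Theta$ has degree at least two on every curve. By Reider's theorem \cite{Rei} it is globally generated. So the base scheme of $U$ is $\Theta$, and $Z\subset\Theta$. This contradicts $Z\notin W$.

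It remains to see that $\det L^{[n]}$ is nef on $\Theta^{(n)}$ for a short curve $\Theta$. The determinant of $H^0(L|_\Theta)\otimes\cO\to L^{[n]}$ vanishes exactly on the fibre over $L|_\Theta$ of $\Theta^{(n)}\to\Pic^n(\Theta)$. A positive multiple of this fibre is nef.
\end{proof}

\begin{pro}\label{pro:nef}
The nef cone of $X$ is spanned by the basis $B_n,F_n,\lambda$ of $N^1(X)$.
\end{pro}
\begin{proof}
All three classes are nef. A base point free pencil of degree $n$ on a smooth elliptic curve $\Theta\subset S$ gives a line $\Gamma\subset S^{[n]}$ with $D_n\cdot\Gamma=D\cdot\Theta$ and $\delta\cdot\Gamma=n$. For $\Theta=F$ and for $\Theta=\alpha^{-1}(0)$ we can take this line in $X$. A general exceptional fibre $\Gamma$ of $\pi$ has $D_n\cdot\Gamma=0$ and $\delta\cdot\Gamma=-1$. These three curves form the dual basis of $B_n,F_n,\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
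Apply the construction of $X$ to the universal pair over $C$. The resulting family is admissible, with $T=C$, by Propositions \ref{pro:cy}, \ref{pro:t1} and \ref{pro:nef}. The theorem follows from Theorem \ref{thm:crit} and Proposition \ref{pro:lim}.
\end{proof}

\section{Proof of Theorem 1.2}

We keep the notation of Section 3. We first show that removing $W$ creates no new first order deformations, and then go through the contractions of $X$.

\begin{pro}\label{pro:W}
$W$ has codimension at least two, and $H^2_W(X,T_X)=0$.
\end{pro}
\begin{proof}
The set $W$ is the disjoint union of $F^{(n)}\cap X\cong\PP^{n-1}$ and of the varieties $\Theta^{(n)}$, where $\Theta$ runs over the fibres of $\alpha$ above the $n$-torsion points of $\bar A$. Their codimensions are $n$ and $n-1$. So only the components $W'=\Theta^{(3)}$ for $n=3$ need an argument.

Let $\mathcal N$ be the normal bundle of $W'$ in $X$. We have $H^2_{W'}(X,T_X)=H^0(X,\mathcal H^2_{W'}(T_X))$. The sheaf $\mathcal H^2_{W'}(T_X)$ has an exhaustive increasing filtration with quotients
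\[ T_X|_{W'}\otimes\det\mathcal N\otimes\operatorname{Sym}^j\mathcal N\qquad(j\geq0). \]
It suffices to show that these have no sections on a general line $\ell$ in a fibre of the $\PP^2$-bundle $W'\to\Pic^3(\Theta)$.

Such a line corresponds to a triple cover $\varphi:\Theta\to\ell$. The normal bundle of $W'$ in $S^{[3]}$ is $\cO_\Theta(\Theta)^{[3]}=\cO_\Theta^{[3]}$. Its restriction to $\ell$ is $\varphi_*\cO_\Theta=\cO\oplus\cO(-1)\oplus\cO(-2)$. The subbundle $\mathcal N|_\ell$ has trivial quotient, because $X$ is a fibre. So it has degree $-3$ and no summand of positive degree. The bundle $T_X|_\ell$ is an iterated extension of $\cO(2)\oplus\cO(1)$, $\cO$ and $\mathcal N|_\ell$, so its summands have degree at most $2$. Thus all summands of the quotients above have negative degree on $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $f:X\to Y$ be a contraction. By Proposition \ref{pro:nef}, the pullback of an ample class is $D=xB_n+yF_n+z\lambda$ with $x,y,z\geq0$.

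If $z>0$, every contracted curve has degree zero on $\lambda$, and so lies in $W$. Then $\dim T^1(Y)\leq1$ by Lemma \ref{lem:depth}(2) and Propositions \ref{pro:W} and \ref{pro:t1}.

If $z=0$, then $x,y>0$, because $B_n$ and $F_n$ are pulled back from varieties of dimension $n$ and are not big. So $D$ is the pullback of an ample class on $\bar X$, and $Y=\bar X$. Again $\dim T^1(Y)\leq1$, by Proposition \ref{pro:t1}.

By Theorem \ref{thm:crit} the class of $X$ is an isolated vertex. A smooth hypersurface of degree $2n+1$ in $\PP^{2n}$ has Picard number one, so it gives another vertex.
\end{proof}

\section{Proof of Theorem 1.3}

Fix an odd integer $k\geq7$. For large $n$ we construct a birational model of $X$ from sheaves of rank $k$. We first recall the results that we need on stability conditions. Next we find the nef cone of the model, and show that its contractions have exceptional loci of codimension at least $k-4$. Finally we apply Theorem \ref{thm:crit} and compare different values of $k$.

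Let $\Lambda=\Z\oplus H^2(S,\Z)\oplus\Z$ be the lattice of Chern characters on $S$, with the pairing
\[ \langle(r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's. \]
It has signature $(2,2)$, and $\langle\operatorname{ch}E,\operatorname{ch}E'\rangle=-\chi(E,E')$. Write $n=y-ks$ with $0\leq y<k$, and put
\[ c=F+yB,\qquad v=(k,c,s),\qquad p=(0,0,-1). \]
Then $v$ is primitive, $v^2=2n$ and $\langle v,p\rangle=k$. All lower bounds on $n$ below depend only on $k$, and not on $(A,\epsilon)$.

For $\beta,\omega\in H^2(S,\R)$ with $\omega$ ample there is a Bridgeland stability condition $\sigma_{\beta,\omega}$ with central charge $Z(x)=\langle e^{\beta+i\omega},x\rangle$. Let $\mathcal T$ be the space of these. Let $M_\sigma(x)$ be the moduli space of $\sigma$-semistable objects of class $x$, and $M_H(x)$ that of $H$-semistable sheaves. For $\sigma\in\mathcal T$ define $w_\sigma\in v^\perp\subset\Lambda_\R$ by
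\[ \langle w_\sigma,x\rangle=-\operatorname{Im}\big(Z(x)/Z(v)\big). \]
We use the following known facts.

\smallskip
(F1) Each $\sigma\in\mathcal T$ is invariant under $\otimes K_S$, and the class $x$ of a semistable object has $x^2\geq0$. If $H$ is a generic polarization and $t\gg0$, then $M_{\sigma_{0,tH}}(v)=M_H(v)$. See \cite[Section 6]{MS} and \cite{Nu}.

(F2) If $x\neq0$, $x^2\geq0$ and $\sigma$ is generic, then $M_\sigma(x)$ is nonempty and projective, and its birational class does not depend on $\sigma$. If $x$ is primitive and $x^2\geq18$, its canonical class is torsion \cite[Theorems 1.2 and 1.3]{Nu}.

(F3) The rank $k$ is prime to the degree $c\cdot B=1$ on the fibres of $\alpha$, and $\alpha$ has a section. Hence for a suitable polarization $H'$, the space $M_{H'}(v)$ is birational to $S^{[n]}\times\Pic^0(S)$ \cite[Theorem 1.1]{Br}.

(F4) For $M=M_H(v)$ with $H$ generic, there is a linear map $\theta:v^\perp\to N^1(M)$ with the following properties \cite[Theorem 4.1]{BM1}. If a curve $\Gamma\to M$ is given by a family $\mathcal E$, then $\theta(w)\cdot\Gamma=\langle w,\operatorname{ch}R\mathrm{pr}_{S*}\mathcal E\rangle$. If all objects of $M$ are $\sigma$-semistable, then $\theta(w_\sigma)$ is nef, and it has degree zero on a curve if and only if two general objects on the curve have the same $\sigma$-stable factors.

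\smallskip
Let $\mathbb H$ be the hyperbolic plane of positive lines in $v^\perp$. The real and imaginary parts of $e^{\beta+i\omega}$ span a positive definite plane $\Pi$, and this identifies $\mathcal T$ with the space of all positive definite planes in $\Lambda_\R$. The vector $w_\sigma$ spans $\Pi\cap v^\perp$. So $\sigma\mapsto[w_\sigma]$ is a fibre bundle $\mathcal T\to\mathbb H$. Its fibre over $[w]$ is the set of positive lines in $w^\perp$, which is connected.

A \emph{splitting} is an expression $v=a+b$ in $\Lambda$ such that $a$ and $b$ span a plane of signature $(1,1)$, and
\[ a^2,\ b^2\geq0,\qquad\langle a,v\rangle,\ \langle b,v\rangle>0. \]
Its \emph{wall} is the geodesic $a^\perp\subset\mathbb H$. If $[w]$ lies on this wall, then both $a$ and $v-a$ lie in the closed half-cone $\{x\in w^\perp:x^2\geq0,\ \langle x,v\rangle\geq0\}$. This confines $a$ to a bounded set, locally uniformly in $[w]$. So the walls are locally finite.

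Suppose that a $\sigma$-semistable object of class $v$ has stable factors of classes $v_1,\dots,v_m$ with $m\geq2$. Each $Z(v_i)/Z(v)$ is a positive real number, so by (F1) the $v_i$ lie in the above half-cone for $w=w_\sigma$. As $v$ is primitive, no $v_i$ is proportional to $v$. Therefore
\begin{equation}\label{eq:jh}
\langle v_i,v_j\rangle\geq0,\quad\text{and}\quad v=v_i+(v-v_i)\text{ is a splitting whose wall contains }[w_\sigma].
\end{equation}

For a polarization $H$ put $w_H=(0,H,H\cdot c/k)\in v^\perp$. For $n>k$, the point $[w_H]$ lies on the wall of the splitting $v=p+(v-p)$. For each $n$ choose a rational ample class $H$ which is generic for $v$ and $v-p$, such that $[w_H]$ lies on no other wall, and such that $H\to F+B$ as $n\to\infty$.

For $\sigma=\sigma_{0,tH}$ the point $[w_\sigma]$ is not on $p^\perp$, and it tends to $[w_H]$ as $t\to\infty$. So for large $t$ it stays in one component $\cC$ of the complement of the walls, and $[w_H]\in\overline\cC$. Put $M=M_H(v)$. The preimage of $\cC$ in $\mathcal T$ is connected. So by (F1) and \eqref{eq:jh}, we have $M_\sigma(v)=M$ whenever $[w_\sigma]\in\cC$. It follows that all objects of $M$ are $\sigma$-semistable whenever $[w_\sigma]\in\overline\cC$.

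\begin{lem}\label{lem:chamber}
For large $n$, the set $\overline\cC$ is a compact polygon, and every splitting $v=a+b$ whose wall meets $\overline\cC$ has $\langle a,b\rangle\geq k$.
\end{lem}
\begin{proof}
Consider the isometry $\phi(r',c',s')=(\sqrt n\,r',c',s'/\sqrt n)$ of $\Lambda_\R$. As $n\to\infty$,
\[ \phi(v)/\sqrt n\to u:=(k,0,-1/k),\qquad\phi(w_H)\to(0,F+B,0), \]
and $u^2=2$. In the hyperbolic plane of $u^\perp$, choose a compact triangle with $[(0,F+B,0)]$ in its interior, and let $x_j^\perp$ $(j=1,2,3)$ be its sides. Adding a multiple of $u$ to $x_j$ and rescaling, we may assume that $x_j$ has rank zero and is very small. Then $a_j=u/k+x_j$ and $u-a_j$ have positive squares and positive pairings with $u$, and they span a plane of signature $(1,1)$.

Since $a_j$ has rank one, it is a limit of vectors $\phi(a)/\sqrt n=(1,c'/\sqrt n,s'/n)$ with $a=(1,c',s')\in\Lambda$. For large $n$ these vectors give three splittings of $v$. The images of their walls under $\phi$ converge to the sides of the triangle, so the walls enclose $[w_H]$. Hence $\overline\cC$ is a compact polygon. Moreover the positive planes $\phi(\R v+\R w)$, for $[w]\in\overline\cC$, stay in a compact set independent of $n$.

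Suppose that the wall of $v=a+b$ contains $[w]\in\overline\cC$ and that $\langle a,b\rangle<k$. We have $a^2b^2<\langle a,b\rangle^2<k^2$ and $a^2+b^2>2n-2k$. So for large $n$ one of the two classes, say $a$, is isotropic, and $0<\langle a,v\rangle<k$.

Let $\Pi=\R v+\R w$, and let $\|\cdot\|_\Pi$ be the Euclidean norm obtained by changing the sign of the pairing on $\Pi^\perp$. As $a$ is isotropic and orthogonal to $w$,
\[ \|a\|_\Pi^2=2\langle a,v\rangle^2/v^2<k^2/n. \]
By the compactness just proved, $\phi(a)$ is arbitrarily small for large $n$. So the first two components of $a$ vanish, and $a\in\Z p$. Then $k$ divides $\langle a,v\rangle$, a contradiction.
\end{proof}

From now on $n\geq9$ is so large that Lemma \ref{lem:chamber} holds.

\begin{pro}\label{pro:model}
$M$ is a projective manifold of dimension $2n+1$. Its Albanese map is a fibre bundle whose fibres are permuted transitively by $\Aut^0(M)$. The fibre $X^{(k)}$ is a Calabi--Yau manifold birational to $X$, with Picard number three and $h^1(T_{X^{(k)}})\leq1$.
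\end{pro}
\begin{proof}
Every $E\in M$ is slope stable, because $c$ is primitive and $H$ is generic. Taking determinants shows that $E\not\cong E\otimes K_S$, as $6\nmid k$. So $\Ext^2(E,E)=0$, and $M$ is smooth of dimension $v^2+1$.

By (F1), (F2) and (F3), $M$ is birational to $S^{[n]}\times\Pic^0(S)$ and has torsion canonical class. The statement on the Albanese map holds for every projective manifold with torsion canonical class (see \cite{Be}). The Albanese fibre of $S^{[n]}\times\Pic^0(S)$ is $X$. So $X^{(k)}$ is birational to $X$. In particular it is simply connected, and its canonical class, being torsion, is trivial. Birational projective manifolds with trivial canonical class have the same Hodge numbers, by a theorem of Kontsevich (see \cite{Ba}). Now use Propositions \ref{pro:cy} and \ref{pro:t1}.
\end{proof}

Let $\widehat\cC\subset v^\perp$ be the closed cone spanned by the $w_\sigma$ with $[w_\sigma]\in\overline\cC$.

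\begin{pro}\label{pro:nefk}
The map $\theta$ induces an isomorphism $v^\perp\to N^1(X^{(k)})$ which takes $\widehat\cC$ onto the nef cone.
\end{pro}
\begin{proof}
By (F4), $\theta(\widehat\cC)$ consists of nef classes. For each side of $\overline\cC$ we construct a rational curve, following \cite[Lemma 9.3]{BM2}.

Among the splittings $v=a+b$ defining the side, take one for which the triangle with vertices $0,a,v$ has least area. Any further lattice point of this triangle would give a splitting of smaller area. So it has no lattice points except its vertices, and by symmetry the same holds for the triangle with vertices $0,b,v$.

Choose $\sigma_0$ over a point of the side which is on no other wall. Choose $\sigma$ over $\cC$, sufficiently near $\sigma_0$ and generic for $a$ and $b$. The classes $a$ and $b$ are primitive, so by (F2) they are represented by $\sigma$-stable objects $E_a$ and $E_b$. We may take them to be $\sigma_0$-semistable of the same phase. After interchanging $a$ and $b$, we may assume that $E_a$ has the smaller $\sigma$-phase.

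Every nonsplit extension $0\to E_a\to E\to E_b\to0$ is $\sigma$-stable. Otherwise its first Harder--Narasimhan factor is $\sigma_0$-semistable of the same phase as $E$, so its class lies in $\R a+\R b$ by \eqref{eq:jh}. The phases of all factors lie between those of $E_a$ and $E_b$, so this class lies in the triangle with vertices $0,b,v$. It is therefore $b$. The factor then maps isomorphically to $E_b$ and splits the extension.

Since $\ext^1(E_b,E_a)\geq\langle a,b\rangle\geq2$, there is a pencil of such extensions. It gives a rational curve $\Gamma\to M$ with $\theta(w)\cdot\Gamma=\langle w,2a+b\rangle=\langle w,a\rangle$ for $w\in v^\perp$. This curve lies in an Albanese fibre, and we move it into $X^{(k)}$ by $\Aut^0(M)$.

The linear forms given by these curves cut out the pointed cone $\widehat\cC$. Hence $v^\perp\to N^1(X^{(k)})$ is injective, and a vector with nef image lies in $\widehat\cC$. Both spaces have dimension three, so the proposition follows.
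\end{proof}

For a nef class $D$ on a projective manifold, let $\operatorname{Nul}(D)$ be the closure of the union of the curves on which $D$ has degree zero.

\begin{pro}\label{pro:codim}
For every nonzero nef class $D$ on $X^{(k)}$, the set $\operatorname{Nul}(D)$ has codimension at least $k-4$. For some such class it has codimension at most $k-1$.
\end{pro}
\begin{proof}
By Proposition \ref{pro:nefk} we may take $D$ to be the restriction of $\theta(w_\sigma)$ with $[w_\sigma]\in\overline\cC$. The set $\operatorname{Nul}(\theta(w_\sigma))\subset M$ is invariant under $\Aut^0(M)$, so it meets $X^{(k)}$ in the same codimension. By (F4) it consists of strictly $\sigma$-semistable objects. We bound the dimension of the locus of these by a count like the one in \cite{CB}.

Fix the classes $v_1,\dots,v_m$ of the stable factors, where $m\geq2$. There are finitely many choices. By \eqref{eq:jh} and Lemma \ref{lem:chamber},
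\[ q:=\sum_{i<j}\langle v_i,v_j\rangle=\frac12\sum_i\langle v_i,v-v_i\rangle\geq\frac{mk}2. \]
A stable object $E_i$ of class $v_i$ has $\ext^2(E_i,E_i)\leq1$, so it depends on at most $v_i^2+2$ parameters.

Now fix the stable factors themselves. We claim that the stack of objects $E$ with these factors has dimension at most $q$. Work in the abelian category of semistable objects of the given phase. Put $Q_1=E$, let $P_j$ be the socle of $Q_j$, and put $Q_{j+1}=Q_j/P_j$. There are finitely many possibilities for the semisimple objects $P_1,\dots,P_l$, and we fix them. Put $e_j=\dim\End(P_j)$. Given $Q_{j+1}$, the stack of its extensions by an object isomorphic to $P_j$ has dimension
\begin{multline*}
\ext^1(Q_{j+1},P_j)-\dim\Hom(Q_{j+1},P_j)-e_j\\
=\langle\operatorname{ch}Q_{j+1},\operatorname{ch}P_j\rangle+\ext^2(Q_{j+1},P_j)-e_j.
\end{multline*}
The object $P_j\otimes K_S^{-1}$ is semisimple, so every map from it to $Q_{j+1}$ lands in $P_{j+1}$. By Serre duality and the inequality $2xy\leq x^2+y^2$ for the multiplicities,
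\[ \ext^2(Q_{j+1},P_j)=\dim\Hom(P_j\otimes K_S^{-1},P_{j+1})\leq(e_j+e_{j+1})/2. \]
Summing over $j$, the dimension is at most $\sum_{j<j'}\langle\operatorname{ch}P_j,\operatorname{ch}P_{j'}\rangle\leq q$, as claimed.

Objects of $M$ are simple, so the corresponding locus in $M$ has dimension at most $q+1$. Letting the factors vary, we obtain at most
\[ \sum_i(v_i^2+2)+q+1=\dim M-(q-2m). \]
Since $q-2m\geq m(k-4)/2\geq k-4$, the first assertion follows.

For the second assertion take $[w_\sigma]=[w_H]$. By (F1) and (F2), $M_H(v-p)$ is nonempty. As in Proposition \ref{pro:model}, it consists of slope stable sheaves and has dimension $2n-2k+1$. For $E'$ in it and a point $x$ at which $E'$ is locally free, the kernels of the surjections $E'\to\cO_x$ give a $\PP^{k-1}$ in $M$. Its lines have degree $\pm\langle w_\sigma,p\rangle=0$. The kernel determines $x$ up to finitely many choices, and then determines $E'$ and the surjection up to a scalar. So these projective spaces sweep out a set of dimension
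\[ (2n-2k+1)+2+(k-1)=\dim M-(k-1). \]
Each of them lies in an Albanese fibre. So they sweep out a set of codimension at most $k-1$ in some fibre, which $\Aut^0(M)$ moves to $X^{(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The vector $v$, the class $H$ and the cone $\widehat\cC$ do not depend on $(A,\epsilon)$. Let $\mathcal M\to C$ be the relative moduli space with fibres $M_H(v)$. It is projective, and it is smooth because $\Ext^2(E,E)=0$. Let $T\to C$ be its relative Albanese torsor. Then $\mathcal M\to T$ is a smooth projective family whose fibres are the manifolds $X^{(k)}$. For rational $w$, a quasi-universal family defines the classes $\theta(w)$ on all of $\mathcal M$. So by Propositions \ref{pro:model} and \ref{pro:nefk} the family is admissible.

By Proposition \ref{pro:codim}, every contraction $X^{(k)}\to Y$ has exceptional locus of codimension at least $k-4\geq3$. By Lemma \ref{lem:depth}(2) we get $\dim T^1(Y)\leq1$. Theorem \ref{thm:crit} shows that the manifolds $X^{(k)}$ make up a whole deformation class, and that it is an isolated vertex.

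Let $\mu$ be the least codimension of $\operatorname{Nul}(D)$ over all nonzero nef classes $D$. It is an isomorphism invariant, and every $X^{(k)}$ satisfies $k-4\leq\mu\leq k-1$. These intervals are disjoint for $k=7,11,\dots,4j+3$. Hence for each $j$ and all sufficiently large $n$, the graph $\mathcal W_{2n-1}$ has at least $j$ isolated vertices.
\end{proof}

\end{document}
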